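\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Par}{\mathbb P^2}
\newcommand{\Ent}{\mathbf H}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{Fractal measures on the paraboloid in $\R^3$: the sharp fourth moment and a discretized Pach--Sharir theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how large the additive energy at scale $\delta$ of a $(\delta,s)$-Katz--Tao set $P$ on the paraboloid in $\R^3$ can be. For $1\le s\le2$ we show that
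\[
\E_{2,\delta}(P)\lesssim_\varepsilon\delta^{-\varepsilon}\max\{\delta^{-(3s/2+1)},\delta^{-(3s-1)}\},
\]
and that both terms are attained. This settles the range $1<s<3/2$ left open by Demeter and O'Regan. It also gives the sharp $L^4$ restriction estimate for Frostman measures on the paraboloid, with a transition at $s=4/3$. Both results come from a discretized version of the Pach--Sharir bound for rectangles, which holds for arbitrary $\delta$-separated sets.
\end{abstract}

\section{Introduction}

\subsection{The main results for the paraboloid}

Let
\[
\Par=\{(x,|x|^2):x\in[0,1]^2\}.
\]
For a finite complex measure $\nu$ we write $\widehat\nu(\xi)=\int e^{-2\pi ip\cdot\xi}\,d\nu(p)$.

\begin{theorem}\label{thm:fourier}
Let $1\le s\le2$, and let $\mu$ be a Borel measure on $\Par$ with
\begin{equation}\label{frostman}
\mu(B(p,r))\le Cr^s,\qquad p\in\R^3,\ r>0.
\end{equation}
Then for all $\varepsilon>0$, $R\ge2$ and $f\in L^4(\mu)$,
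\begin{equation}\label{fourierbound}
\int_{B(0,R)}|\widehat{f\mu}(\xi)|^4\,d\xi\lesssim_{\varepsilon,C}R^{\varepsilon}\max\{R^{4-5s/2},R^{2-s}\}\,\|f\|_{L^4(\mu)}^4 .
\end{equation}
\end{theorem}

Neither exponent can be lowered, even for $f=1$. Moreover, no moment of any order satisfies a bound better than $R^{2-s}$ for all such measures (Remark \ref{rem:sharp}). So the fourth moment reaches the best possible decay exactly when $s\ge4/3$.

Theorem \ref{thm:fourier} is deduced in Section \ref{sec:fourier} from a counting result. A set $P$ is a $(\delta,s,C)$-KT (Katz--Tao) set if
\[
\#(P\cap B(p,\rho))\le C(\rho/\delta)^s\qquad\text{for all $p$ and all }\rho\ge\delta .
\]
Throughout, $0<\delta\le1/2$, and $C_*\ge1$ is a fixed constant. The $(2,\delta)$-energy of a $\delta$-separated set $P\subset\Par$ is
\[
\E_{2,\delta}(P)=\#\{(p_1,p_2,p_3,p_4)\in P^4:|p_1-p_2+p_3-p_4|\le C_*\delta\}.
\]
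We write $N=\#P$, and $\overline P\subset[0,1]^2$ for the projection of $P$ to the first two coordinates. This projection is bi-Lipschitz on $\Par$, so it preserves separation and the KT condition up to constants.

Two sets with $N\asymp\delta^{-s}$ compete for the largest energy. In both, $1\le s\le 2$ and $h=\delta^{s/2}$.

\medskip
\noindent\textbf{The grid example.}
Take $\overline P=h\Z^2\cap[0,1]^2$. A disc of radius $\rho\in[\delta,1]$ contains $O(1+\rho^2\delta^{-s})=O((\rho/\delta)^s)$ of these points. The first two coordinates of $p_1+p_3$ take $O(N)$ values, so $P+P$ meets $O(N/\delta)$ cubes of a grid of side $\delta/2$. By Cauchy--Schwarz,
\[
\E_{2,\delta}(P)\gtrsim\delta N^3\asymp\delta^{-(3s-1)}.
\]

\medskip
\noindent\textbf{The train-track example.}
Let
\[
X=h\Z\cap[0,1],\qquad Y=\delta\Z\cap[0,\sqrt\delta/4],\qquad Z=\delta^{(s-1)/2}\Z\cap[0,1/2],
\]
and take $\overline P=X\times(Y+Z)$. This set consists of $\asymp\delta^{-(s-1)/2}$ horizontal tracks of width $\asymp\sqrt\delta$. Each track has $\asymp\delta^{-s/2}$ vertical ties, and each tie has $\asymp\delta^{-1/2}$ points. The number of points in a disc of radius $\rho$ is
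\[
\lesssim\Big(1+\frac\rho h\Big)\frac\rho\delta\quad\text{if }\delta\le\rho\le\sqrt\delta,
\qquad
\lesssim\frac{\rho}{h\sqrt\delta}\big(1+\rho\,\delta^{-(s-1)/2}\big)\quad\text{if }\sqrt\delta\le\rho\le1 .
\]
Both expressions are $O((\rho/\delta)^s)$. Choose $z\in Z$, $x,x'\in X$, and $y_i\in Y$ with $y_1-y_2+y_3-y_4=0$. The lifts of
\[
(x,z+y_1),\quad(x',z+y_2),\quad(x',z+y_3),\quad(x,z+y_4)
\]
have alternating sum $(0,0,y_1^2-y_2^2+y_3^2-y_4^2)$, which has length at most $\delta$. Hence
\[
\E_{2,\delta}(P)\gtrsim\#Z\,(\#X)^2(\#Y)^3\asymp\delta^{-(3s/2+1)}.
\]

The tracks win for $s<4/3$ and the grid wins for $s>4/3$. No other set does better.

\begin{theorem}\label{thm:main}
Let $1\le s\le2$, and let $P\subset\Par$ be a $\delta$-separated $(\delta,s,C)$-KT set. For each $\varepsilon>0$,
\[
\E_{2,\delta}(P)\lesssim_{\varepsilon,C_*}C^2N\delta^{-\varepsilon}\max\{\delta^{-(s/2+1)},\delta^{-(2s-1)}\}.
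\]
\end{theorem}

We obtain this from an estimate that needs no non-concentration hypothesis. A \emph{cross} is a pair of similar planar rectangles $q\subset Q$ such that the long side of $q$ is parallel to the short side of $Q$. The model is a tie inside a track. We denote the sides of $Q$ by $a\ge b$ and those of $q$ by $c\ge d$, so that
\[
a\ge b\ge c\ge d,\qquad ad=bc .
\]
For a finite set $A\subset\R^2$ put
\begin{equation}\label{Lambda}
\Lambda_\delta(A)=\sup\ \frac{\delta}{bc}\,\#(A\cap Q)\,\#(A\cap q),
\end{equation}
where the supremum is over all crosses with $d\ge\delta$ and $a\le1$.

\begin{theorem}\label{thm:cross}
For every $\delta$-separated set $P\subset\Par$ and every $\varepsilon>0$,
\[
\E_{2,\delta}(P)\lesssim_{\varepsilon,C_*}\delta^{-\varepsilon}N\Lambda_\delta(\overline P).
\]
\end{theorem}

The grid example is detected by the cross in which $Q=q$ is the unit square. The second example is detected by a $1\times\sqrt\delta$ track and a $\delta\times\sqrt\delta$ tie. If thin rectangles are light, the transition point drops from $4/3$ to $1$.

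\begin{corollary}\label{cor:RKT}
Let $1\le s\le2$, and let $P\subset\Par$ be $\delta$-separated. Suppose that every $a\times b$ rectangle with $\delta\le b\le a\le1$ contains at most $C(\sqrt{ab}/\delta)^s$ points of $\overline P$. Then $\E_{2,\delta}(P)\lesssim_{\varepsilon,C_*}C^2N\delta^{-(2s-1)-\varepsilon}$.
\end{corollary}

\subsection{Earlier work and the conjecture for separated sets}

The study of $\delta$-energies of fractal sets on curved manifolds began with Orponen's work on the parabola \cite{O}. Demeter \cite{D} found the sharp sixth moment for the cone in $\R^3$, using the incidence theorem of Fu and Ren \cite{FR}. For surfaces of positive curvature the critical decoupling exponent is $4$ rather than $6$, and Theorems \ref{thm:fourier} and \ref{thm:main} are the corresponding results for the paraboloid.

Exact additive quadruples on $\Par$ project to rectangles. Pach and Sharir \cite{PS} showed that $N$ points span $O(N^2\log N)$ rectangles; see \cite{BD} for the link with the paraboloid and \cite{JW} for other algebraic surfaces. The $\delta$-energy of KT sets on $\Par$ was taken up by Demeter and O'Regan \cite[Section 6, Conjecture 6.2]{DO2}. They settled the range $s\ge3/2$ with the Fu--Ren theorem, and the range $s\le1$ with decoupling \cite{BD}. For $s\le1$, if $N_\tau$ counts the points in a $\sqrt\delta$-cap $\tau$, decoupling gives
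\[
\E_{2,\delta}(P)\lesssim_\varepsilon\delta^{-\varepsilon}\Big(\sum_\tau N_\tau^{3/2}\Big)^2\lesssim\delta^{-5s/2-\varepsilon}.
\]
A single track with $\delta^{-s/2}$ ties of $\delta^{-s/2}$ equally spaced points attains this bound. With Theorem \ref{thm:main}, the optimal exponent is now known for every $s\in(0,2]$. Train tracks appear as obstructions in both \cite{FR} and \cite{DO2}.

The quadruples in the train-track example contain two nearby points. A better bound is expected when this is forbidden.

\begin{conjecture}[{\cite[Conjecture 6.1]{DO2}}]\label{conj:sep}
Let $P_1,\dots,P_4\subset\Par$ be $\delta$-separated $(\delta,s,O(1))$-KT sets of size $\asymp\delta^{-s}$, at mutual distance $\gtrsim1$. Then the number of $(p_1,\dots,p_4)\in P_1\times\dots\times P_4$ with $|p_1-p_2+p_3-p_4|\lesssim\delta$ is $O_\varepsilon(\delta^{-\max\{2s,\,3s-1\}-\varepsilon})$.
\end{conjecture}

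This was known for $s\ge3/2$. Applied to $P_1\cup\dots\cup P_4$, Theorem \ref{thm:main} proves it for $s\ge4/3$. It also improves the exponent $s(4+3s)/(2+s)$ of \cite{DO2} whenever $s>2/\sqrt3$. Corollary \ref{cor:RKT} gives the conjecture for $s\ge1$ under the rectangular KT condition introduced in \cite{DO1}. We do not prove Conjecture \ref{conj:sep} for general sets with $s<4/3$. Our method relies on rectangles, and it does not apply to the sphere.

The deep input in our proof is the two-ends Furstenberg inequality of Wang and Wu \cite{WW1,WW2}, which builds on \cite{OS,RW,DW}. Two further ideas are close to ones used by Demeter and O'Regan \cite{DO1,DO2}: controlling incidences by the mass of thin rectangles, and counting points through pairs of transverse families. The new step is to run the two-ends argument for both sides of a rectangle at once, so that the two losses combine into a single cross.

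\begin{remark}[The ring problem]
Unlike the estimate for the cone in \cite{D}, Theorem \ref{thm:cross} has a direct sum--product consequence. Let $B\subset[0,1]$ be a $\delta$-separated $(\delta,1/2,O(1))$-KT set with $\#B\asymp\delta^{-1/2}$. Slicing parallel to a coordinate axis shows that $\overline P=B\times B$ satisfies the hypothesis of Corollary \ref{cor:RKT} with $s=1$. Write $N_\delta$ for the $\delta$-covering number and $B^2=\{x^2:x\in B\}$. Cauchy--Schwarz then gives
\[
N_\delta(B+B)^2\,N_\delta(B^2+B^2+B^2+B^2)\gtrsim_\varepsilon\delta^\varepsilon(\#B)^4 .
\]
In particular, $B$ cannot behave like a ring.
\end{remark}

\section{A warm-up: exact rectangles and Szemer\'edi--Trotter}

We recall the classical argument, in order to locate the step that fails for tubes. Let $\E_2(P)$ be the number of solutions of $p_1-p_2+p_3-p_4=0$ in $P$.

\begin{proposition}[Pach--Sharir]
Every $P\subset\Par$ with $N\ge2$ points has $\E_2(P)\lesssim N^2\log N$.
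\end{proposition}

\begin{proof}
Write $p_i=(x_i,|x_i|^2)$. The equation says that $x_3=x_2+x_4-x_1$ and $(x_2-x_1)\cdot(x_4-x_1)=0$. There are $O(N^2)$ solutions with $x_1\in\{x_2,x_4\}$. For the others, let $L$ be the line through $x_1,x_2$ and $L'$ the line through $x_1,x_4$. Put $n(L)=\#(\overline P\cap L)$. By symmetry we may assume $n(L')\le n(L)$.

Fix $L$. There are at most $n(L)$ choices of $x_2$. There are at most $n(L)^2$ choices of the pair $(x_1,x_4)$, and also at most $N$, because $x_4$ determines $x_1$. By the Szemer\'edi--Trotter theorem, $O(N^2/k^3+N/k)$ lines have $k\le n(L)<2k$. Each dyadic $k\ge2$ therefore contributes
\[
\lesssim k\min\{k^2,N\}\big(N^2/k^3+N/k\big)\lesssim N^2 .\qedhere
\]
\end{proof}

\begin{remark}[Exact and thickened rectangles]
In its main range this proof replaces $n(L')$ by $n(L)$ and estimates $\sum_Ln(L)^3$. For $\delta$-tubes the replacement is too costly. Each track in our example contains $\asymp\delta^{-1}$ tubes with $\asymp\delta^{-s/2}$ points each, so the analogous sum is $\gtrsim\delta^{-(2s+1/2)}$. This exceeds the bound in Theorem \ref{thm:main} for all $1<s<3/2$. The two perpendicular families of tubes must be estimated together.
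\end{remark}

\section{The $\delta$-energy estimate}

We now prove Theorem \ref{thm:cross} and its consequences. Implicit constants may depend on $C_*$, logarithms are to base $2$, and dyadic intervals are half-open.

\subsection{The two-ends Furstenberg inequality}

The following is the case $t=1$ of \cite[Theorem 1.5]{WW2}, written in terms of covering numbers; see also \cite[Theorem 2.1]{WW1}.

\begin{theorem}[Wang--Wu]\label{thm:WW}
Let $0<\varepsilon_2<\varepsilon_1<1$, $\varepsilon>0$ and $0<\Delta<1$. Let $S\subset[0,1]^2$ be a $\Delta$-separated $(\Delta,1,O(1))$-KT set. For each $p=(x,y)\in S$, let $F(p)$ be a $\Delta$-separated subset of the segment $\{(t,y-tx):0\le t\le2\}$ with $\#F(p)\ge M$. Suppose that every disc of radius $\Delta^{\varepsilon_1}$ contains $O(\Delta^{\varepsilon_2}\#F(p))$ points of $F(p)$. Then
\[
N_\Delta\Big(\bigcup_{p\in S}F(p)\Big)\gtrsim_{\varepsilon,\varepsilon_1,\varepsilon_2}\Delta^{\varepsilon+\varepsilon_1/2}(M\Delta)^{1/2}\sum_{p\in S}\#F(p).
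\]
\end{theorem}

We need a version for sets that are not separated and have a large KT constant.

\begin{lemma}\label{lem:WW}
Let $0<\eta<1$, let $\Delta\le1$ be dyadic, and let $\Sigma\subset[0,2]$ be $\Delta$-separated. Let $S$ be a finite subset of a dyadic unit square. Assume that every dyadic square of side $\ell\in[\Delta,1]$ contains at most $K\ell/\Delta$ points of $S$. For each $p\in S$ let $\Sigma(p)\subset\Sigma$ satisfy $\#\Sigma(p)\ge M\ge1$ and
\begin{equation}\label{twoends}
\#(\Sigma(p)\cap J)\le8|J|^\eta M\qquad\text{for all intervals $J$ with }|J|\ge\Delta .
\end{equation}
Then, for either fixed choice of sign,
\[
\sum_{t\in\Sigma}N_\Delta\big(\{y\pm tx:\ p=(x,y)\in S,\ t\in\Sigma(p)\}\big)\gtrsim_\eta\Delta^{1/2+\eta}M^{3/2}\,\frac{\#S}{K}.
\]
\end{lemma}

\begin{proof}
The left side is invariant under translations of $S$, so assume $S\subset[0,1)^2$. The case $\Delta=1$ is trivial, since then $\#S\le K$ and $M\le3$.

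Let $S'\subset S$ be maximal among the subsets having at most $\ell/\Delta$ points in each dyadic square of side $\ell\in[\Delta,1]$. Call such a square full if equality holds. By maximality, every point of $S$ lies in a full square. The maximal full squares are disjoint, and each contains at most $K$ times as many points of $S$ as of $S'$. Hence $\#S'\ge\#S/K$. Keeping a quarter of $S'$, we may also assume that it is $\Delta$-separated.

For the minus sign, apply Theorem \ref{thm:WW} to $S'$ with $F(p)=\{(t,y-tx):t\in\Sigma(p)\}$ and $(\varepsilon,\varepsilon_1,\varepsilon_2)=(\eta/2,\eta,\eta^2)$. The covering number in that theorem is at most a constant times the sum above. For the plus sign, first replace $x$ by $1-x$.
\end{proof}

\subsection{An incidence bound for corners}

In this subsection $\delta\le1$ is dyadic. Put
\[
\Theta_\delta=\delta\Z\cap[0,\pi),\qquad e_\theta=(\cos\theta,\sin\theta),\qquad e_\theta^\perp=(-\sin\theta,\cos\theta).
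\]
A \emph{corner} is a pair $\omega=(x,\theta)\in\R^2\times\Theta_\delta$. It determines two perpendicular $\delta$-strips through $x$, which we record as
\[
\row(\omega)=\big(\theta,\lfloor x\cdot e_\theta^\perp/\delta\rfloor\big),\qquad\col(\omega)=\big(\theta,\lfloor x\cdot e_\theta/\delta\rfloor\big).
\]
The next result is the core of the paper. The set $A$ in it need not be separated.

\begin{proposition}\label{prop:corners}
Let $A\subset B(0,C_1)$ be finite and nonempty, and let $\Gamma=\log(2\#A/\delta)$. Suppose that $\Omega\subset A\times\Theta_\delta$ has $N_{\row}$ distinct rows and $N_{\col}$ distinct columns. Then for $0<\eta<1$,
\[
(\#\Omega)^3\lesssim_{\eta,C_1}\delta^{-5\eta}\,\Gamma^{18}\,N_{\row}N_{\col}\,\#A\,\Lambda_\delta(A).
\]
\end{proposition}

\begin{proof}
We may assume that $\Omega$ is nonempty.

\medskip
\noindent\emph{Step 1: one angular scale for both families.}
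For $x\in A$ let $\Theta(x)=\{\theta:(x,\theta)\in\Omega\}$, and discard $x$ if this set is empty. Among the dyadic intervals $I$ with $\delta\le|I|\le1$, choose $I(x)$ to maximize $\#(\Theta(x)\cap I)/|I|^\eta$. Put $\Theta'(x)=\Theta(x)\cap I(x)$. Comparison with the four unit intervals covering $[0,\pi)$ gives $\#\Theta'(x)\ge\frac14\delta^\eta\#\Theta(x)$. Maximality also gives
\begin{equation}\label{maximal}
\#(\Theta'(x)\cap J)\le\big(|J|/|I(x)|\big)^\eta\,\#\Theta'(x)\qquad\text{for dyadic }J\subset I(x),\ |J|\ge\delta .
\end{equation}
By pigeonholing, there are dyadic numbers $\rho,M$ and a set $A'\subset A$ such that
\[
|I(x)|=\rho\quad\text{and}\quad M\le\#\Theta'(x)<2M\quad\text{for }x\in A',\qquad M\#A'\gtrsim\delta^\eta\Gamma^{-2}\#\Omega .
\]
From now on we discard only entire points $x$, so \eqref{maximal} is preserved. Set $\Delta=\delta/\rho$.

\medskip
\noindent\emph{Step 2: the heaviest rectangles.}
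For a dyadic interval $I$ of length $\rho$ with left endpoint $\theta_I$, let $A_I=\{x\in A':I(x)=I\}$. These sets partition $A'$. When working with $A_I$ we use the coordinates
\[
X=x\cdot e_{\theta_I},\qquad Y=x\cdot e_{\theta_I}^\perp .
\]
A \emph{box} is a product of two dyadic intervals in these coordinates. For dyadic $\ell\in[\Delta,1]$, let $H_\ell(x)$ be the box containing $x$ with $X$-side $\ell$ and $Y$-side $\rho\ell$. Let $V_\ell(x)$ be the box containing $x$ with $X$-side $\rho\ell$ and $Y$-side $\ell$. For $x\in A_I$ choose $\ell_1(x)$ and $\ell_2(x)$ to maximize, respectively,
\[
\#(A_I\cap H_\ell(x))/\ell\qquad\text{and}\qquad\#(A_I\cap V_\ell(x))/\ell .
\]
Pigeonhole again. We obtain dyadic numbers $\ell_1,\ell_2,m_1,m_2$, independent of $I$, and a set $A''\subset A'$ with $\#A''\gtrsim\Gamma^{-4}\#A'$, such that every $x\in A''_I:=A''\cap A_I$ has $\ell_1(x)=\ell_1$, $\ell_2(x)=\ell_2$ and
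\begin{equation}\label{heavy}
m_1\le\#(A_I\cap H_{\ell_1}(x))<2m_1,\qquad m_2\le\#(A_I\cap V_{\ell_2}(x))<2m_2 .
\end{equation}
For such $x$ and all dyadic $\ell\in[\Delta,1]$, it follows that
\begin{equation}\label{light}
\#(A''_I\cap H_\ell(x))\le2m_1\ell/\ell_1,\qquad\#(A''_I\cap V_\ell(x))\le2m_2\ell/\ell_2 .
\end{equation}
We also record that
\begin{equation}\label{kept}
M\#A''\gtrsim\delta^\eta\Gamma^{-6}\#\Omega .
\end{equation}

\medskip
\noindent\emph{Step 3: counting rows and columns.}
Fix $I$. For $\theta\in I$ put $t(\theta)=\rho^{-1}\tan(\theta-\theta_I)$. Then $0\le t\le2$ and $dt/d\theta\ge1/\rho$. Thus $\Sigma=t(\Theta_\delta\cap I)$ is $\Delta$-separated. The preimage of an interval $J$ with $\Delta\le|J|\le1$ has length at most $\rho|J|$. So \eqref{maximal} implies that the sets $\Sigma(x)=t(\Theta'(x))$ satisfy \eqref{twoends}. Moreover,
\begin{equation}\label{coords}
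x\cdot e_\theta^\perp=\rho\cos(\theta-\theta_I)\Big(\frac Y\rho-tX\Big),\qquad
x\cdot e_\theta=\rho\cos(\theta-\theta_I)\Big(\frac X\rho+tY\Big),
\end{equation}
and the cosine lies in $[1/2,1]$.

The map $(X,Y)\mapsto(X,Y/\rho)$ sends the boxes $H_\ell$ to dyadic squares of side $\ell$. Fix a box $H$ with $X$-side $1$ and $Y$-side $\rho$. By \eqref{light}, the image of $A''_I\cap H$ satisfies the hypothesis of Lemma \ref{lem:WW} with $K=2m_1\Delta/\ell_1$. By \eqref{coords}, a row with angle $\theta$ confines $Y/\rho-t(\theta)X$ to an interval of length at most $2\Delta$. Hence the corners $(x,\theta)$ with $x\in A''_I\cap H$ and $\theta\in\Theta'(x)$ have
\[
\gtrsim\Delta^{\eta-1/2}M^{3/2}\,\frac{\ell_1}{m_1}\,\#(A''_I\cap H)
\]
distinct rows.

A row determines $\theta$, and hence $I$. Since $|X|\le C_1$, it also determines $Y/\rho$ up to an error $O(1)$. So each row arises from $O(1)$ pairs $(I,H)$. Summing over these pairs, and using $\Delta\ge\delta$, we get
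\[
N_{\row}\gtrsim\delta^\eta\Delta^{-1/2}M^{3/2}\,\frac{\ell_1}{m_1}\,\#A'' .
\]
The same argument, with the map $(X,Y)\mapsto(Y,X/\rho)$ and the plus sign in Lemma \ref{lem:WW}, bounds $N_{\col}$ from below with $\ell_2/m_2$ in place of $\ell_1/m_1$. Multiplying the two bounds gives
\begin{equation}\label{product}
N_{\row}N_{\col}\gtrsim\delta^{2\eta}M^3(\#A'')^2\,\frac{\rho\ell_1\ell_2}{\delta\,m_1m_2}.
\end{equation}

\medskip
\noindent\emph{Step 4: two heavy families force a heavy cross.}
Assume $\ell_2\le\ell_1$; otherwise exchange the two axes in this step. Put
\[
a=\ell_1,\qquad b=\max\{\rho\ell_1,\ell_2\},\qquad c=\min\{\rho\ell_1,\ell_2\},\qquad d=\rho\ell_2 .
\]
Then $1\ge a\ge b\ge c\ge d\ge\delta$ and $ad=bc=\rho\ell_1\ell_2$.

Fix $I$, and a box $Q$ with $X$-side $a$ and $Y$-side $b$. For $x\in A''_I\cap Q$, both $H_{\ell_1}(x)$ and $V_{\ell_2}(x)$ are contained in $Q$. Their intersection $q$ is a box with $X$-side $d$ and $Y$-side $c$, so $q\subset Q$ is a cross.

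By \eqref{heavy}, as $x$ ranges over $A''_I\cap Q$ there are at most $\#(A_I\cap Q)/m_1$ different boxes $H_{\ell_1}(x)$, and at most $\#(A_I\cap Q)/m_2$ different boxes $V_{\ell_2}(x)$. Each $x$ lies in the intersection of one box of each kind. Therefore, by \eqref{Lambda},
\[
\#(A''_I\cap Q)\le\frac{\#(A_I\cap Q)^2}{m_1m_2}\,\max_q\#(A\cap q)\le\#(A_I\cap Q)\,\frac{bc\,\Lambda_\delta(A)}{\delta\,m_1m_2}.
\]
Summing over $Q$ and $I$ gives
\[
\frac{\rho\ell_1\ell_2}{\delta\,m_1m_2}\ge\frac{\#A''}{\#A'\,\Lambda_\delta(A)}.
\]
Inserting this in \eqref{product}, we find $(M\#A'')^3\lesssim\delta^{-2\eta}N_{\row}N_{\col}\,\#A\,\Lambda_\delta(A)$. Now \eqref{kept} finishes the proof.
\end{proof}

\subsection{The rectangles of one size}

Let $P$ be as in Theorem \ref{thm:cross}. Consider a quadruple $p_i=(x_i,|x_i|^2)$ counted by $\E_{2,\delta}(P)$. Define $z,u,v,w\in\R^2$ by
\[
x_1=z+u+v+w,\quad x_2=z-u+v-w,\quad x_3=z-u-v+w,\quad x_4=z+u-v-w .
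\]
Then $z\in[0,1]^2$, $|u|,|v|\le1$, and
\[
x_1-x_2+x_3-x_4=4w,\qquad|x_1|^2-|x_2|^2+|x_3|^2-|x_4|^2=8(u\cdot v+z\cdot w).
\]
Consequently
\begin{equation}\label{approx}
|w|\lesssim\delta,\qquad|u\cdot v|\lesssim\delta .
\end{equation}
Thus the $x_i$ form an approximate rectangle with center $z$ and half-sides $u,v$.

For dyadic $r\in[\sqrt\delta,1]$ and a dyadic square $S$ of side $r$, let $\mathcal R(r,S)$ be the set of these quadruples with
\[
|v|\le|u|,\qquad r/2<|u|\le r,\qquad z\in S .
\]
Their vertices lie in $A_S=\overline P\cap B(z_S,C_1r)$, where $z_S$ is the center of $S$ and $C_1$ depends only on $C_*$.

\begin{lemma}[One size]\label{lem:onesize}
For each $\varepsilon>0$, we have $\#\mathcal R(r,S)\lesssim_\varepsilon\delta^{-\varepsilon}\,\#A_S\,\Lambda_\delta(\overline P)$.
\end{lemma}

\begin{proof}
Let $\delta'\le1$ be the dyadic number with $\delta/r^2\le\delta'<2\delta/r^2$. Write $\tilde x=(x-z_S)/r$, and let $A\subset B(0,C_1)$ be the image of $A_S$ under this map. A cross admissible for $\Lambda_{\delta'}(A)$ pulls back to a cross with all sides between $r\delta'\ge\delta$ and $1$. The pullback multiplies $bc$ by $r^2$, so
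\begin{equation}\label{rescale}
\Lambda_{\delta'}(A)\le2\Lambda_\delta(\overline P).
\end{equation}
Rows and columns in this proof are taken at scale $\delta'$.

Assume $\mathcal R(r,S)$ is nonempty, and choose a quadruple from it uniformly at random. Let $\theta\in\Theta_{\delta'}$ be obtained by rounding down the angle of the line $\R u$, taken in $[0,\pi)$. Put $\omega_i=(\tilde x_i,\theta)$. By \eqref{approx},
\[
|u\cdot e_\theta^\perp|\lesssim r\delta',\qquad|v\cdot e_\theta|\le\frac{|u\cdot v|}{|u|}+|v|\delta'\lesssim r\delta' .
\]
Also $x_1-x_2=2(u+w)$, $x_1-x_4=2(v+w)$, and $|w|\lesssim r\delta'$. Hence, given $\omega_1$, there are $O(1)$ possible values of $\row(\omega_2)$ and $O(1)$ possible values of $\col(\omega_4)$.

Consider the maps sending $(x_1,x_2,x_3,x_4)$ to $(x_2,x_1,x_4,x_3)$ and to $(x_4,x_3,x_2,x_1)$. They fix $z$, and change $u,v,w$ only by signs. So they preserve $\mathcal R(r,S)$ and $\theta$. It follows that $\omega_1,\omega_2,\omega_4$ have the same distribution. Write $\omega=\omega_1$, and let $\Ent$ denote Shannon entropy. Then
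\[
\Ent(\omega_2\mid\omega_1)\le\Ent(\row(\omega_2)\mid\omega_1)+\Ent(\omega_2\mid\row(\omega_2))\le O(1)+\Ent(\omega)-\Ent(\row(\omega)),
\]
and likewise for $\omega_4$ and columns. Since $P$ is $\delta$-separated, the points $x_1,x_2,x_4$ leave $O(1)$ choices for $x_3$. Therefore
\begin{equation}\label{entropy}
\begin{aligned}
\log\#\mathcal R(r,S)&\le\Ent(\omega_1)+\Ent(\omega_2\mid\omega_1)+\Ent(\omega_4\mid\omega_1)+O(1)\\
&\le3\Ent(\omega)-\Ent(\row(\omega))-\Ent(\col(\omega))+O(1).
\end{aligned}
\end{equation}

To estimate the right side, we sort the possible values of $\omega$. Let $\Omega_{j,k}$ consist of those whose row has probability in $(2^{-j-1},2^{-j}]$ and whose column has probability in $(2^{-k-1},2^{-k}]$. All nonzero probabilities are at least $N^{-4}\gtrsim\delta^8$, so $O(\log^2(1/\delta))$ of these sets are nonempty. The set $\Omega_{j,k}$ has at most $2^{j+1}$ rows and at most $2^{k+1}$ columns. Apply Proposition \ref{prop:corners} at scale $\delta'\ge\delta$ with $\eta$ small, noting that $\Gamma\lesssim\log(1/\delta)$. Together with \eqref{rescale} it gives
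\begin{equation}\label{types}
3\log\#\Omega_{j,k}\le j+k+\log\big(\delta^{-\varepsilon/2}\,\#A_S\,\Lambda_\delta(\overline P)\big)+O_\varepsilon(1).
\end{equation}
Now let $(j,k)$ be the random pair with $\omega\in\Omega_{j,k}$, and write $\mathbf E$ for expectation. We have
\[
\Ent(\omega)\le\Ent(j,k)+\mathbf E\log\#\Omega_{j,k},\qquad\mathbf Ej\le\Ent(\row(\omega)),\qquad\mathbf Ek\le\Ent(\col(\omega)).
\]
Take expectations in \eqref{types} and substitute in \eqref{entropy}. The remaining term $3\Ent(j,k)$ costs a factor $O(\log^6(1/\delta))$, which is $O_\varepsilon(\delta^{-\varepsilon/2})$.
\end{proof}

\subsection{Summing over the sizes}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Exchanging $x_2$ and $x_4$ exchanges $u$ and $v$. At the cost of a factor $2$, we count only the quadruples with $|v|\le|u|$.

Suppose first that $|u|\le\sqrt\delta$. Then $x_2$ and $x_4$ lie within $O(\sqrt\delta)$ of $x_1$. If $n$ is the largest number of points of $\overline P$ in a square of side $\sqrt\delta$, there are $O(Nn^2)$ such quadruples. Taking $Q=q$ to be that square in \eqref{Lambda} shows that $n^2\le\Lambda_\delta(\overline P)$.

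Every other quadruple belongs to some $\mathcal R(r,S)$. For fixed $r$ the sets $A_S$ have bounded overlap, so Lemma \ref{lem:onesize} bounds the contribution of that size by $O_\varepsilon(\delta^{-\varepsilon}N\Lambda_\delta(\overline P))$. There are $O(\log(1/\delta))$ sizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a cross with $d\ge\delta$ and $a\le1$, and let $\kappa=a/b=c/d$. We can cover $Q$ by $O(\kappa)$ discs of radius $b$, and $q$ by $O(\kappa)$ discs of radius $d$. Hence
\[
\frac\delta{bc}\,\#(\overline P\cap Q)\,\#(\overline P\cap q)\lesssim\frac{\delta}{\kappa bd}\,C^2\kappa^2\Big(\frac{bd}{\delta^2}\Big)^s=C^2\delta^{1-2s}\kappa\,(bd)^{s-1}.
\]
Since the tie fits across the track, we have
\[
b\le\kappa^{-1},\qquad\delta\le d=c/\kappa\le b/\kappa\le\kappa^{-2}.
\]
In particular $1\le\kappa\le\delta^{-1/2}$ and $bd\le\kappa^{-3}$. As $s\ge1$, this gives
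\[
\Lambda_\delta(\overline P)\lesssim C^2\delta^{1-2s}\max_{1\le\kappa\le\delta^{-1/2}}\kappa^{4-3s}=C^2\max\{\delta^{-(2s-1)},\delta^{-(s/2+1)}\}.
\]
Now apply Theorem \ref{thm:cross}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RKT}]
Since $\sqrt{abcd}=bc\le1$, each cross contributes at most $C^2\delta^{1-2s}(bc)^{s-1}\le C^2\delta^{1-2s}$ to \eqref{Lambda}.
\end{proof}

\section{$L^4$ Fourier decay for fractal measures}\label{sec:fourier}

The passage to measures is standard. It uses the explicit dependence on $C$ and $N$ in Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Let $\delta=1/R$ and $\alpha=\max\{s/2+1,2s-1\}$, and normalize $\|f\|_{L^4(\mu)}=1$. Take a maximal $\delta$-separated set $\{p_j\}\subset\Par$, and partition $\Par$ into Borel sets $D_j\subset B(p_j,\delta)$. There are $O(\delta^{-2})$ of them. Put
\[
w_j=\mu(D_j)\lesssim\delta^s,\qquad m_j=\int_{D_j}|f|\,d\mu .
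\]
By H\"older's inequality,
\begin{equation}\label{holder}
m_j^4\le w_j^3\int_{D_j}|f|^4\,d\mu .
\end{equation}

The cells with $m_j\le\delta^3$ contribute $O(\delta)$ to $\widehat{f\mu}$ pointwise. Their contribution to the integral in \eqref{fourierbound} is $O(R^3\delta^4)=O(1)$, which is acceptable. For the other cells, \eqref{holder} gives $\delta^3\le m_j\lesssim1$ and $\delta^4\le w_j\lesssim1$. They split into $O(\log^2R)$ classes $J$, in each of which $m\le m_j<2m$ and $w\le w_j<2w$ for some $m,w$. By the triangle inequality in $L^4(B(0,R))$, it suffices to treat one class. Let $\nu$ be the restriction of $f\mu$ to $\bigcup_{j\in J}D_j$, and let $P_J=\{p_j:j\in J\}$.

Fix a nonzero, smooth, even function $g\ge0$ supported in $B(0,1/10)$, and set $\phi=g*g$. Then $\widehat\phi\ge0$ everywhere, $\widehat\phi\gtrsim1$ on $B(0,1)$, and $\phi$ is supported in $B(0,1)$. Fourier inversion gives
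\[
\int_{B(0,R)}|\widehat\nu|^4\lesssim\int_{\R^3}|\widehat\nu(\xi)|^4\,\widehat\phi(\xi/R)\,d\xi\lesssim R^3\,|\nu|^{\otimes4}\{(y_i):|y_1-y_2+y_3-y_4|\le\delta\}\lesssim R^3m^4\,\E_{2,\delta}(P_J),
\]
where the energy is taken with $C_*=5$.

A ball of radius $\rho\ge\delta$ contains $O(\rho^s/w)$ points of $P_J$, by \eqref{frostman}. So $P_J$ is a $(\delta,s,O(\delta^s/w))$-KT set. Summing \eqref{holder} over $J$ gives $m^4\#J\lesssim w^3$. Theorem \ref{thm:main} now yields
\[
\int_{B(0,R)}|\widehat\nu|^4\lesssim_\varepsilon R^3m^4\,\#J\,\Big(\frac{\delta^s}w\Big)^2\delta^{-\alpha-\varepsilon}\lesssim R^3w\,\delta^{2s-\alpha-\varepsilon}\lesssim R^{3-3s+\alpha+\varepsilon}.
\]
Since $3-3s+\alpha=\max\{4-5s/2,\,2-s\}$, this is \eqref{fourierbound}.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Given a large $R$, let $\delta=c_0/R$ with $c_0$ a small constant, and let $P$ be one of the two examples from the introduction. Spread mass $1/N$ uniformly over the $\delta$-cap of $\Par$ around each point of $P$. The resulting probability measure $\mu$ satisfies \eqref{frostman} with a constant independent of $R$.

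Choose a Schwartz function $\psi\ge0$ with $\psi(0)>0$ and $0\le\widehat\psi\le\mathbf 1_{B(0,1)}$. If $c_0$ is small enough, then
\[
\int_{B(0,R)}|\widehat\mu|^4\ge\int_{\R^3}|\widehat\mu(\xi)|^4\,\widehat\psi(\xi/R)\,d\xi\gtrsim R^3N^{-4}\,\E_{2,\delta}(P).
\]
The right side is $\gtrsim R^{4-5s/2}$ for the train tracks and $\gtrsim R^{2-s}$ for the grid.

For the grid, $|\widehat\mu|\gtrsim1$ on a ball of fixed radius around each point of $(h^{-1}\Z^2\times\{0\})\cap B(0,R/2)$, and there are $\gtrsim R^{2-s}$ such points. Hence $\int_{B(0,R)}|\widehat\mu|^p\gtrsim_pR^{2-s}$ for every $p>0$. For $s\ge4/3$ and $p\ge4$, Theorem \ref{thm:fourier} and the bound $|\widehat\mu|\lesssim1$ give the matching upper estimate $R^{2-s+\varepsilon}$.
\end{remark}

\begin{thebibliography}{WW2}
\bibitem[BD]{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.
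\bibitem[D]{D} C. Demeter, \emph{Sharp $L^6$ Fourier moments and $(3,\delta)$-energy estimates for fractal measures on the truncated cone in $\R^3$}, arXiv:2610.23679.
\bibitem[DO1]{DO1} C. Demeter and W. O'Regan, \emph{Incidence estimates for quasi-product sets and applications}, arXiv:2511.15899.
\bibitem[DO2]{DO2} C. Demeter and W. O'Regan, \emph{Three-ends Furstenberg estimates and approximate rectangles}, arXiv:2611.17293.
\bibitem[DW]{DW} C. Demeter and H. Wang, \emph{Szemer\'edi--Trotter bounds for tubes and applications}, Ars Inven. Anal. (2025), Paper No. 1.
\bibitem[FR]{FR} Y. Fu and K. Ren, \emph{Incidence estimates for $\alpha$-dimensional tubes and $\beta$-dimensional balls in $\R^2$}, J. Fractal Geom. \textbf{11} (2024), 1--30.
\bibitem[JW]{JW} Y. Jing and S. Wu, \emph{Near diagonal additive energy bound for points on algebraic surfaces}, arXiv:2608.14467.
\bibitem[O]{O} T. Orponen, \emph{Additive properties of fractal sets on the parabola}, Ann. Fenn. Math. \textbf{48} (2023), 113--139.
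\bibitem[OS]{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.
\bibitem[PS]{PS} J. Pach and M. Sharir, \emph{Repeated angles in the plane and related problems}, J. Combin. Theory Ser. A \textbf{59} (1992), 12--22.
\bibitem[RW]{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.
\bibitem[WW1]{WW1} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.
\bibitem[WW2]{WW2} H. Wang and S. Wu, \emph{Two-ends Furstenberg estimates in the plane}, arXiv:2509.21869.
\end{thebibliography}
\end{document}
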